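\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,dsfont}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assum}{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}{Example}
\newtheorem{rmk}[ex]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}
\newcommand{\1}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\tQ}{\widetilde Q}
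\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\title{Efficient Gibbs Sampling for the Bose--Hubbard Model\\ at High Temperature or Weak Hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace*{-8ex}

\begin{abstract}
We study the quantum Gibbs sampler of Becker, Rouz\'e and Salzmann for the Bose--Hubbard model on $m$ sites, without an occupation cutoff. They bounded its spectral gap below by $Ce^{-cm}$ and asked for a regime in which the bound is polynomial or independent of $m$. We prove that the gap is at least $c\sqrt{\beta U}$, in every dimension and uniformly in $m$, when $J\sqrt{\beta/U}$ is small. This covers arbitrary couplings at high temperature and weak hopping at arbitrary temperature. In these regimes the Gibbs state can therefore be prepared, and the free energy estimated, with polynomial quantum resources. If three-photon jumps are added, the semigroup also regularizes instantaneously: at each positive time the R\'enyi divergence from equilibrium is $O(m)$, whatever the input. The mixing time to accuracy $\delta$ is then $O(m+\log(1/\delta))$ for all initial states, including those of infinite energy.
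\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

A quantum Gibbs sampler is a quantum Markov semigroup (QMS) whose master equation
\[
 \frac{d}{dt}\sigma(t)=\cL(\sigma(t))
\]
drives a system to the thermal state $\rho=e^{-\beta H}/\tr e^{-\beta H}$. The generators of \cite{CKG,DLL} satisfy detailed balance exactly and can be run on a quantum computer. The cost of preparing $\rho$ is then governed by the dependence of their spectral gap on the system size.

For spin systems at high temperature, Rouz\'e, Stilck Fran\c ca and Alhambra proved a uniform gap and rapid mixing \cite{RFA1,RFA2}. Bakshi, Moitra and Tan allowed arbitrary on-site energies and treated the Fermi--Hubbard model \cite{BMT}. These results assume a fixed local dimension and bounded couplings between sites. Both assumptions fail for the Bose--Hubbard Hamiltonian on a graph $(V,E)$ with $m$ vertices,
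\begin{equation}\label{eq:H}
 H=H_0+H_1,\qquad H_0=\sum_{x\in V}h(N_x),\qquad
 H_1=\sum_{\{x,y\}\in E}\bigl(J_{xy}a_x^\dagger a_y+\overline{J_{xy}}\,a_y^\dagger a_x\bigr),
\end{equation}
where $h(n)=\frac U2n(n-1)-\mu n$, $U>0$ and $|J_{xy}|\le J$.

Becker, Rouz\'e and Salzmann constructed Gibbs samplers in infinite dimensions and showed how to implement them on qubits \cite{BRS1}. For \eqref{eq:H} they proved that the gap is at least $Ce^{-cm}$ for all couplings \cite{BRS2}. The resulting runtime bound is exponential, and they posed the following problem:
\begin{center}
\begin{minipage}{0.88\textwidth}\itshape
``Obtaining inverse-polynomial lower bounds or bounds independent of the number of modes, for example for small $|J|$ through perturbative arguments, remains an important direction for efficient Gibbs-state preparation.'' \upshape\cite[Sec.~4]{BRS2}
\end{minipage}
\end{center}
Their later work \cite{BRS3} adds quadratic or cubic jumps and studies hypercontractivity and entropy decay. Its constants for the model with hopping may depend on the number of modes. On the classical side, cluster expansions give decay of correlations \cite{TKG} and a quasi-polynomial algorithm for the partition function \cite{TK} at high temperature.

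We solve this problem when $J\sqrt{\beta/U}$ is small. Theorem~\ref{thm:gap} shows that the sampler of \cite{BRS2} satisfies
\[
 \operatorname{gap}\ \ge\ c\sqrt{\beta U}
\]
with $c$ independent of $m$. The result includes the weak-hopping regime suggested above. It also includes every fixed $J,U,\mu$ at high temperature, where the typical occupation $(\beta U)^{-1/2}$ is large. The algorithms of \cite{BRS2} then have polynomial cost (Corollary~\ref{cor:algorithm}).

In infinite dimensions a gap does not bound the mixing time from the worst input.

\begin{ex}[Decoupled modes]\label{ex:decoupled}
Without hopping, the sampler of \cite{BRS2} acts on the diagonal states of one mode as a birth--death chain whose death rate at $n$ is at most $n$. Started from $n$, its occupation at time $t$ dominates a binomial variable with parameters $n$ and $e^{-t}$. Letting $n\to\infty$ gives $\sup_\sigma\|e^{t\cL}(\sigma)-\rho\|_1=2$ for all $t$.
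\end{ex}

Three-photon jumps remove this obstruction. By Theorem~\ref{thm:regularization}, they bring every input to R\'enyi divergence $O(m)$ from $\rho$ at any fixed positive time. Together with the gap, this gives a mixing time linear in $m$ for all inputs.

Our starting point is the work of Costa Rico, Gondolf and M\"obus \cite{CGM} on Lindbladians that are polynomials in $a_x,a_x^\dagger$. They measure occupation by moments with exponential weights concentrated at a site. On-site dissipation absorbs the coupling terms in these moments, uniformly in the volume. If the dissipation is superlinear, Jensen's inequality then gives $y'\le-ay^q+b$ with $q>1$, so that $y(t)$ is bounded independently of $y(0)$. Locality bounds for such dissipative lattices were later obtained in \cite{LM}. The jumps of a Gibbs sampler are neither polynomial nor local, and we carry out both steps on the Dirichlet form. Concentrated moments control the effect of hopping on the jumps, and the R\'enyi divergence per site plays the role of $y$.

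The gap proof uses several further known ideas. As in \cite{RFA1}, we regard the generator as a frustration-free Hamiltonian with ground state $\rho^{1/2}$. We write this vector in the exponential form of \cite{KT,DK,Yar}. This produces commuting non-Hermitian constraints, similar to those in \cite{SM}, whose Hamiltonian we bound by squaring it \cite{Knabe}. Passing from local indistinguishability to a relative bound follows the stability theory of \cite{MZ}. Moment propagation and truncation are standard tools for bosonic Lieb--Robinson bounds \cite{SHOE,FLS,KVS}. The stability theorem of \cite{MZ} needs locality in operator norm, which is not known for the present jumps. Our argument needs locality only on vectors that are in equilibrium on a ball, and these vectors may have very large occupations outside it.

Section~\ref{sec:prelim} defines the samplers. Section~\ref{sec:main} passes from one mode to many and proves the two theorems. Section~\ref{sec:applications} treats mixing times and algorithms, and Section~\ref{sec:conclusion} lists what remains open. The technical estimates are proved in Appendices~\ref{app:generation}--\ref{app:state}.

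\section{Preliminaries}\label{sec:prelim}

Let $(V,E)$ be a finite connected graph with $|V|=m$, graph distance $\dist$ and closed balls $B(x,r)$. The Fock space $\cH$ has the occupation basis $\ket n$, $n\in\mathbb N_0^V$, with algebraic span $\cH_f$. We put $N_x=a_x^\dagger a_x$ and $\cN=\sum_xN_x$, and $a_x^\#$ stands for $a_x$ or $a_x^\dagger$. The Hamiltonian \eqref{eq:H} preserves the eigenspaces of $\cN$, which are finite dimensional. All functions of $H$ therefore preserve $\cH_f$.

\begin{assum}[High temperature or weak hopping]\label{assum}
For some $D\in\mathbb N$ and $\Lambda\ge1$ we have $|B(x,r)|\le\Lambda(1+r)^D$ for all $x$ and $r\geq0$, and
\[
 \theta\coloneqq\sqrt{\beta U}\le\Lambda,\qquad \beta|\mu|\le\Lambda\theta,\qquad
 0<\eps\coloneqq J\sqrt{\beta/U}\le\eps_0(D,\Lambda).
\]
\end{assum}

The threshold $\eps_0(D,\Lambda)>0$ is fixed by finitely many smallness requirements in the proofs. Boxes and tori in $\mathbb Z^D$ satisfy the growth condition. For given $J,U,\mu$ the other conditions hold for all small $\beta$. For given $\beta,U,\mu$ they hold for all small $J$, after enlarging $\Lambda$.

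Assumption~\ref{assum} is in force from now on. Positive constants $c,C$ depend only on $D,\Lambda$, while $c_\theta,C_\theta$ may also depend on $\theta$. The samplers depend only on $\beta H$, so we set $\beta=1$. Then $U=\theta^2$ and $J=\eps\theta$.

Write $\ad=[H,\cdot]$ and $\ad_0=[H_0,\cdot]$. An operator $A$ that changes $\cN$ by a fixed amount decomposes on $\cH_f$ as $\sum_\nu A_\nu$ with $\ad A_\nu=\nu A_\nu$. We set $f(\ad)A=\sum_\nu f(\nu)A_\nu$.

\begin{defi}[Gibbs samplers \cite{DLL,BRS1,BRS2}]
Fix $\eta\in[0,1/5]$ and let
\begin{equation}\label{eq:filter}
 \varphi(\nu)=\exp\Bigl(-\frac{\sqrt{1+\nu^2}+\nu}{4}\Bigr)(1+\nu^2)^{-\eta/2}.
\end{equation}
For a set $\cA$ of bare jumps put $L_A=\varphi(\ad)A$ and
\[
 \cL(\sigma)=G\sigma+\sigma G^\dagger+\sum_{A\in\cA}L_A\sigma L_A^\dagger,\qquad
 G=-\sum_{A\in\cA}(1+e^{\ad/2})^{-1}(L_A^\dagger L_A).
\]
The \emph{linear sampler} has $\cA=\{a_x,a_x^\dagger\}_{x\in V}$. The \emph{cubic sampler} also contains all $a_x^3$ and $(a_x^\dagger)^3$.
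\end{defi}

The linear sampler is the generator studied in \cite{BRS2}. The value $\eta=0$ gives the Metropolis-type filter, and any fixed $\eta>0$ can be used in their circuit implementation. Cubic jumps were considered in \cite{BRS3}.

Let $\cT_2$ be the Hilbert space of Hilbert--Schmidt operators. We denote its vectors by $\psi$ and their norm by $\|\psi\|$. Let $\cT_f$ be the span of the $\ket n\bra{n'}$, and let $\cT_\infty$ consist of all $\psi$ with $(\1+\cN)^k\psi(\1+\cN)^k\in\cT_2$ for every $k$. Define
\[
 \Psi=\rho^{1/2}\in\cT_\infty,\qquad \partial_A\psi=L_A\psi-\psi\,(L_{A^\dagger})^\dagger .
\]
The following facts are part of the theory of \cite{BRS1}. Appendix~\ref{app:generation} gives a short proof in our setting.

\begin{prop}[Generation]\label{prop:generation}
On $\cT_f$, the operator $K\psi=-\rho^{-1/4}\cL(\rho^{1/4}\psi\rho^{1/4})\rho^{-1/4}$ has the quadratic form
\begin{equation}\label{eq:form}
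 \cE(\psi)=\sum_{A\in\cA}\int_{\mathbb R}\bigl\|\partial_A(e^{-itH}\psi e^{itH})\bigr\|^2\frac{dt}{\cosh(2\pi t)} .
\end{equation}
Denote its Friedrichs extension again by $K$. The maps $\partial_A$ extend continuously to $\cT_\infty$, and $\partial_A\Psi=K\Psi=0$. There is a unique QMS $(T_t)_{t\ge0}$ with
\begin{equation}\label{eq:intertwine}
 T_t(\rho^{1/4}\psi\rho^{1/4})=\rho^{1/4}(e^{-tK}\psi)\rho^{1/4},\qquad\psi\in\cT_2 .
\end{equation}
\end{prop}

The spectral gap is the infimum of $\cE$ over unit vectors orthogonal to $\Psi$.

As in \cite{CGM}, we use an occupation observable concentrated at a site. We combine it with a weight adapted to the filter:
\[
 M_x=\sum_{y\in V}e^{-\dist(x,y)}N_y,\qquad w(n)=\theta n\,(1+\theta^2n)^{-2/5}.
\]
The function $w$ is increasing and subadditive, and $w(\lambda n)\le\sqrt\lambda\,w(n)$ for $0\le\lambda\le1$. Consequently
\begin{equation}\label{eq:subadd}
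 w\Bigl(\sum_{y\in X}e^{-\dist(x,y)}N_y\Bigr)\le\sum_{y\in X}e^{-\dist(x,y)/2}w(N_y),\qquad X\subset V .
\end{equation}
For an operator $O$ put $O^{\rm L}\psi=O\psi$ and $O^{\rm R}\psi=\psi O^\dagger$. Under $\cT_2\cong\cH\otimes\overline\cH$ these are $O\otimes\1$ and $\1\otimes\overline O$, so estimates on $\cH$ transfer to both. We also write $\cT_2=\bigotimes_x\mathfrak h_x$, where $\mathfrak h_x$ is the Hilbert--Schmidt space of mode $x$, and set
\[
 u_y=\theta(N_y^{\rm L}+N_y^{\rm R}),\qquad
 S_y=\bigl(\1+w(N_y^{\rm L})+w(N_y^{\rm R})\bigr)^{1/2},\qquad
 \cS_x=\Bigl(\sum_ye^{-\dist(x,y)/4}S_y^2\Bigr)^{1/2}.
\]
Note that $\1\le S_y\le e^{u_y}$. Let $\cD$ be the intersection of the domains of the $S_y$.

\section{Gapped and regularizing Gibbs samplers}\label{sec:main}

We compare the sampler with its counterpart without hopping. Write $L_A^0=\varphi(\ad_0)A$, let $\partial_A^0$ be the corresponding map, and put $\Delta_A=L_A-L_A^0$.

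\subsection{Single-mode coercivity}

In one mode, let $\Omega$ be the unit vector proportional to $e^{-h(N)/2}$. Let $P$ be the projection onto $\Omega$ and $Q=\1-P$. For integers $0\le i\le k$ we have $h(k)-h(i)\ge\frac12\theta^2(k-i)^2-2\Lambda\theta(k-i)$. Also $|h(n)|\le C$ for $0\leq n\le\lceil1/\theta\rceil$. For each fixed $b\ge0$ this gives
\begin{equation}\label{eq:thermal}
 e^{-(h(k)-h(i))/2}\le Ce^{-\theta(k-i)},\qquad
 \sum_{n\ge0}e^{-h(n)+b\theta n}\le C_b\sum_{n\ge0}e^{-h(n)},
\end{equation}
since both sums are of order $1/\theta$. In particular $\|e^u\Omega\|\le C$.

\begin{lem}[Weighted single-mode gap]\label{lem:single}
For $\psi\in\cT_\infty$ in one mode,
\[
 \|SQ\psi\|^2\le C\theta^{-1}\bigl(\|\partial^0_a\psi\|^2+\|\partial^0_{a^\dagger}\psi\|^2\bigr).
\]
\end{lem}
\begin{proof}
See Appendix~\ref{app:single}.
\end{proof}

\subsection{Multi-mode: concentrated bounds on the filtered jumps}

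The first estimate controls concentrated moments under the Hamiltonian evolution.

\begin{lem}[Moment propagation]\label{lem:moments}
There is $v\le CJ$ such that, for $f(s)\in\{1+s,(1+s)^2,e^s\}$, $0<\lambda\le\Lambda$ and $t\in\mathbb R$,
\[
 e^{itH}f(\lambda e^{-v|t|}M_x)e^{-itH}\le f(\lambda M_x)\qquad\text{on }\cH_f .
\]
\end{lem}
\begin{proof}
Put $\alpha_y=e^{-\dist(x,y)}$. Suppose that a hop from $z$ to $y$ takes $n$ to $n'$, and let $M,M'$ be the two values of $M_x$. The amplitude is at most $J(n_zn_y')^{1/2}$, and $|M-M'|\le2(\alpha_y\alpha_z)^{1/2}$. The derivative $f'$ changes by a bounded factor between $\lambda M$ and $\lambda M'$. The matrix element of $[H,f(\lambda M_x)]$ is therefore at most
\[
 CJ\bigl(\lambda\alpha_zn_zf'(\lambda M)\bigr)^{1/2}\bigl(\lambda\alpha_yn_y'f'(\lambda M')\bigr)^{1/2}.
\]
The Cauchy--Schwarz inequality and the bounded degree give $\pm i[H,f(\lambda M_x)]\le v\lambda M_xf'(\lambda M_x)$ for all $\lambda\le\Lambda$. Hence the left side of the claim is nonincreasing in $|t|$.
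\end{proof}

This leads to three bounds on the change of the jumps. Put $d_*=(D+1)(3D+2)$.

\begin{prop}[Filtered jumps]\label{prop:jumps}
Let $x\in V$ and $\xi\in\cH_f$.
\begin{enumerate}
\item[(i)] If $A=a_x^\#$, then $\|\Delta_A\xi\|\le C\eps\sqrt\theta\,\|(\1+w(M_x))^{1/2}\xi\|$.
\item[(ii)] If $A=(a_x^\#)^3$, then $\|\Delta_A\xi\|\le C\eps\|(\1+M_x)\xi\|$.
\item[(iii)] Let $A=a_x^\#$ and $s\in\mathbb N$. Let $\chi_s$ be the projection onto the configurations with $\theta M_y\le\sqrt s$ for all $y\in B(x,s+1)$. There is an operator $\Delta_{A,s}$ supported in $B(x,s)$ with
\[
 \|\Delta_{A,s}\|\le C\eps\sqrt\theta\,s,\qquad
 \|(\Delta_A-\Delta_{A,s})\chi_s\|\le C\eps\sqrt\theta\,s^{-d_*}.
\]
\end{enumerate}
\end{prop}
\begin{proof}
See Appendix~\ref{app:jumps}.
\end{proof}

\subsection{Vectors in local equilibrium}

Without hopping, $\Psi$ is determined by the constraints $Q_x\Psi=0$. The next proposition provides constraints for the interacting model. The space $\cG_X$ in it consists of the vectors that are in equilibrium on $X$.

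\begin{prop}[Commuting constraints]\label{prop:state}
There are operators $W_{x,Y}$ on $\cT_2$, supported in connected sets $Y\ni x$, with
\begin{equation}\label{eq:W}
 \sum_{Y\ni x}e^{3|Y|}\|e^{u_x}W_{x,Y}\|\le C\eps,
\end{equation}
such that $\tQ_x=Q_x-W_x$, where $W_x=\sum_YW_{x,Y}$, are commuting idempotents preserving $\cD$. For $X\subset V$ let $\Pi_X$ be the orthogonal projection onto $\cG_X=\bigcap_{x\in X}\ker\tQ_x$. Then:
\begin{enumerate}
\item[(i)] $\cG_V=\mathbb C\Psi$, and $\|(\1-\Pi_X)\psi\|^2\le2\sum_{x\in X}\|\tQ_x\psi\|^2$ for all $\psi$.
\item[(ii)] Every unit vector $\psi\in\cG_X$ satisfies $\|e^{u_y}\psi\|\le C$ for $y\in X$. If $O$ is a bounded operator on $\cT_2$ supported in $Z$, then
\[
 |\langle\psi,O\psi\rangle-\langle\Psi,O\Psi\rangle|\le2^{|Z|}e^{-\dist(Z,V\setminus X)}\|O\| .
\]
\item[(iii)] $\Pi_X$ preserves $\cD$. For $\psi\in\cD$ and $y\in V$,
\[
 \|S_y(\1-\Pi_X)\psi\|\le C|X|^2\sum_{z\in X}\bigl(\|S_y\tQ_y\psi\|+\|S_z\tQ_z\psi\|\bigr).
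\]
\end{enumerate}
\end{prop}
\begin{proof}
See Appendix~\ref{app:state}.
\end{proof}

\subsection{The spectral gap}

Put $\nabla_x\psi=\theta^{-1/2}(\partial_{a_x}\psi,\partial_{a_x^\dagger}\psi)$ and define $\nabla_x^0$ in the same way. By Lemma~\ref{lem:single} there is an operator $I_x:\mathfrak h_x\oplus\mathfrak h_x\to\mathfrak h_x$ with $\|I_x\|\le C$ and $I_x\nabla_x^0=S_xQ_x$. We tensor it with the identity on the other sites. The sampler is compared with the constraints through
\begin{equation}\label{eq:R}
 R_x\coloneqq I_x\nabla_x-S_x\tQ_x=I_x(\nabla_x-\nabla_x^0)+S_xW_x .
\end{equation}
The first expression shows that $R_x\Psi=0$. The components of $\nabla_x-\nabla_x^0$ are $\theta^{-1/2}(\Delta_A^{\rm L}-\Delta_{A^\dagger}^{\rm R})$. By Proposition~\ref{prop:jumps}(i), \eqref{eq:subadd} and \eqref{eq:W}, the second expression therefore extends to $\cD$, with
\begin{equation}\label{eq:Rbound}
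 \|R_x\psi\|\le C\eps\|\cS_x\psi\| .
\end{equation}
Summing this bound over $x$ would produce an error proportional to $m$. The following improvement avoids that error.

\begin{lem}\label{lem:decay}
For every integer $r\ge-1$ and $\psi\in\cD\cap\cG_{B(x,r)}$, where $\cG_{B(x,-1)}=\cT_2$,
\[
 \|R_x\psi\|\le C\eps(2+r)^{-3D-2}\|\cS_x\psi\| .
\]
\end{lem}
\begin{proof}
By \eqref{eq:Rbound} we may suppose that $r$ is large. Let $\|\psi\|=1$ and $s=\lfloor r^{1/(D+1)}\rfloor$. Define $R_{x,s}$ by the last expression in \eqref{eq:R}, with $\Delta_A$ replaced by $\Delta_{A,s}$ and $W_x$ by $\sum_{Y\subset B(x,s)}W_{x,Y}$. It is supported in $B(x,s)$ and has norm at most $C\eps s$.

We first bound the part of $\psi$ outside the range of $\chi_s$. In this step all operators on $\cH$ act from the same side, left or right. For $y\in B(x,s+1)$ split $M_y=M_y'+M_y''$ into the contributions from $B(x,r)$ and from its complement. On a configuration outside the range of $\chi_s$, choose the $y$ for which $M_y$ is largest. Then $M_x\le M_y$, and the larger of $\theta M_y'$ and $\theta M_y''$ exceeds $\sqrt s/2$. Since $w(n)\le\theta n$, and $w(n)\ge c$ for $\theta n\ge1/2$, we obtain
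\[
 (\1+w(M_x))(\1-\chi_s)\le C\sum_{y\in B(x,s+1)}\Bigl(\theta M_y'\,\1_{\{\theta M_y'>\sqrt s/2\}}+w(M_y'')\Bigr).
\]
Convexity and Proposition~\ref{prop:state}(ii) give $\langle\psi,e^{c\theta M_y'}\psi\rangle\le C$. By \eqref{eq:subadd}, $w(M_y'')\le e^{s-r/4}\cS_x^2$. Thus
\[
 \|(\1+w(M_x))^{1/2}(\1-\chi_s)\psi\|^2\le Cs^D\bigl(e^{-c\sqrt s}+e^{s-r/4}\bigr)\|\cS_x\psi\|^2 .
\]
Apply Proposition~\ref{prop:jumps}(iii) to $\chi_s\psi$. To $(\1-\chi_s)\psi$ apply part (i) and the norm bound on $\Delta_{A,s}$. The omitted terms of $S_xW_x$ have norm at most $C\eps e^{-s}$. Altogether,
\begin{equation}\label{eq:Rlocal}
 \|(R_x-R_{x,s})\psi\|\le C\eps s^{-d_*}\|\cS_x\psi\| .
\end{equation}

This estimate also applies to $\Psi$. As $R_x\Psi=0$ and $\|\cS_x\Psi\|\le C$, it gives $\|R_{x,s}\Psi\|\le C\eps s^{-d_*}$. Proposition~\ref{prop:state}(ii) with $O=R_{x,s}^\dagger R_{x,s}$ now yields
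\[
 \|R_{x,s}\psi\|^2\le C\eps^2\bigl(s^{-2d_*}+s^2\,2^{\Lambda(1+s)^D}e^{s-r}\bigr)\le C\eps^2s^{-2d_*},
\]
because $r\ge s^{D+1}$. Combine this with \eqref{eq:Rlocal} and $s^{-d_*}\le Cr^{-3D-2}$.
\end{proof}

\begin{thm}[Uniform gap]\label{thm:gap}
For all $D,\Lambda$ there are $\eps_0,c>0$ such that the following holds under Assumption~\ref{assum}. For every $\eta\in[0,1/5]$, the linear and the cubic sampler satisfy
\[
 \cE(\psi)\ge c\sqrt{\beta U}\,\|\psi-\langle\Psi,\psi\rangle\Psi\|^2
\]
on their form domains.
\end{thm}
\begin{proof}
Let $\psi\in\cT_f$ and $\mathsf e^2=\sum_x\|S_x\tQ_x\psi\|^2<\infty$. Proposition~\ref{prop:state}(iii), the Cauchy--Schwarz inequality and the growth condition give
\begin{equation}\label{eq:shells}
 \sum_x\|\cS_x(\1-\Pi_{B(x,r)})\psi\|^2\le C(1+r)^{6D}\mathsf e^2,\qquad r\geq0 .
\end{equation}
The spaces $\cG_{B(x,r)}$ decrease from $\cT_2$ to $\mathbb C\Psi$. Hence $\psi=\langle\Psi,\psi\rangle\Psi+\sum_{r\ge0}\psi_{x,r}$, where the sum is finite and
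\[
 \psi_{x,r}=(\1-\Pi_{B(x,r)})\psi-(\1-\Pi_{B(x,r-1)})\psi\in\cD\cap\cG_{B(x,r-1)} .
\]
Since $R_x\Psi=0$, Minkowski's inequality, Lemma~\ref{lem:decay} and \eqref{eq:shells} imply
\[
 \Bigl(\sum_x\|R_x\psi\|^2\Bigr)^{1/2}\le C\eps\sum_{r\ge0}(1+r)^{-3D-2}(1+r)^{3D}\,\mathsf e\le C\eps\,\mathsf e .
\]
By \eqref{eq:R}, we get $\mathsf e\le C(\sum_x\|\nabla_x\psi\|^2)^{1/2}+C\eps\,\mathsf e$. For small $\eps_0$ the last term is absorbed. Proposition~\ref{prop:state}(i) then gives
\[
 \sum_x\bigl(\|\partial_{a_x}\psi\|^2+\|\partial_{a_x^\dagger}\psi\|^2\bigr)\ge c\theta\,\mathsf e^2\ge\frac{c\theta}2\|\psi-\langle\Psi,\psi\rangle\Psi\|^2 .
\]
The map $\psi\mapsto e^{-itH}\psi e^{itH}$ is unitary, preserves $\cT_f$ and fixes $\Psi$. Integrating as in \eqref{eq:form} proves the claim on the form core $\cT_f$. The cubic jumps only increase $\cE$.
\end{proof}

\begin{rmk}
For the linear sampler, the order $\sqrt{\beta U}$ cannot be improved as $\beta\to0$. Without hopping, $\psi=N_x\Psi$ has $\cE(\psi)\le C/\theta$. Each occupation number has probability at most $C\theta$, so the variance of $N_x$ is at least $c/\theta^2$ for small $\theta$.
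\end{rmk}

\subsection{Instantaneous regularization}

We now consider the cubic sampler and put $q=3/2-\eta>1$. We use the comparison lemma \cite[Lem.~3.1]{CGM}: if $y\ge0$ is locally absolutely continuous and $y'\le-ay^q+b$ almost everywhere, with $a>0$ and $b\ge0$, then
\begin{equation}\label{eq:ode}
 y(t)\le\bigl(a(q-1)t\bigr)^{-1/(q-1)}+(b/a)^{1/q},\qquad t>0 .
\end{equation}
The differential inequality comes from the following estimate, in the manner of Nash \cite{Nash}.

\begin{lem}[Superlinear coercivity]\label{lem:nash}
For every nonzero $\psi$ in the form domain of the cubic sampler,
\[
 \frac{\cE(\psi)}{m\|\psi\|^2}\ge c_\theta\Bigl(\frac1m\log\frac{\|\psi\|^2}{\|\rho^{1/4}\psi\rho^{1/4}\|^2}\Bigr)^q-C_\theta .
\]
\end{lem}
\begin{proof}
By continuity we may take $\psi\in\cT_f$ with $\|\psi\|=1$. Then $\tau=(\psi\psi^\dagger+\psi^\dagger\psi)/2$ is a state. Let $A=a_x^3$. From \eqref{eq:filter} we read off
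\[
 (L_A^0)^\dagger L_A^0\ge c_\theta(\1+N_x)^{2q}-C_\theta,\qquad\|L^0_{A^\dagger}\|\le C_\theta .
\]
Together with Proposition~\ref{prop:jumps}(ii), this gives
\[
 \|\partial_A\psi\|^2+\|\partial_{A^\dagger}\psi\|^2\ge c_\theta\tr[\tau(\1+N_x)^{2q}]-C\tr[\tau(\1+M_x)^2]-C_\theta .
\]
Sum over $x$. Since $\sum_x(\1+M_x)^2\le C\sum_x(\1+N_x)^2$ and $2q\ge13/5$, half of the first term absorbs the second at a cost $C_\theta m$. By Jensen's inequality,
\[
 \frac1m\sum_{A\in\cA}\|\partial_A\psi\|^2\ge c_\theta\Bigl(\frac1m\sum_x\tr[\tau(\1+N_x)^2]\Bigr)^q-C_\theta .
\]
The bound $\pm H_1\le C\theta\cN$ gives $\log\tr e^{-H}\le C_\theta m$, and hence $0\le-\log\rho\le C_\theta\sum_x(\1+N_x)^2$. The quantity $\tr[\tau\log\rho]$ is unchanged by $\psi\mapsto e^{-itH}\psi e^{itH}$. So \eqref{eq:form} yields
\[
 \cE(\psi)/m\ge c_\theta\bigl(-\tr[\tau\log\rho]/m\bigr)^q-C_\theta .
\]
Finally, Jensen's inequality in an eigenbasis of $\rho$ gives
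\[
 1\ge\|\rho^{1/4}\psi\rho^{1/4}\|^2=\sum_{i,j}|\psi_{ij}|^2e^{(\log\rho_i+\log\rho_j)/2}\ge e^{\tr[\tau\log\rho]} .\qedhere
\]
\end{proof}

\begin{thm}[Regularization with extensive bounds]\label{thm:regularization}
Let $T_t$ be the cubic sampler under Assumption~\ref{assum}. For every state $\sigma$ and $t>0$ there is $\psi_t\in\cT_2$ with $T_t(\sigma)=\rho^{1/4}\psi_t\rho^{1/4}$ and
\[
 \log\|\psi_t\|^2\le C_\theta\,m\bigl(1+t^{-2/(1-2\eta)}\bigr).
\]
\end{thm}

The left side is the sandwiched R\'enyi divergence of order two of $T_t(\sigma)$ from $\rho$.

\begin{proof}
First let $\sigma\in\cT_f$, and put $\psi_t=e^{-tK}(\rho^{-1/4}\sigma\rho^{-1/4})$. Then $\langle\Psi,\psi_t\rangle=1$, so $y(t)=m^{-1}\log\|\psi_t\|^2$ is nonnegative and continuously differentiable. The state $\rho^{1/4}\psi_t\rho^{1/4}$ has Hilbert--Schmidt norm at most one. Lemma~\ref{lem:nash} therefore gives
\[
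 y'(t)=-\frac{2\cE(\psi_t)}{m\|\psi_t\|^2}\le-c_\theta\,y(t)^q+C_\theta,
\]
and \eqref{eq:ode} proves the bound. A general state is a trace-norm limit of states in $\cT_f$. The corresponding vectors $\psi_t$ are bounded in $\cT_2$, and any weak limit point has the required properties.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Mixing in trace norm}

\begin{cor}[Linear mixing time]\label{cor:mixing}
Under Assumption~\ref{assum}, the bound
\[
 \|T_t(\sigma)-\rho\|_1\le\exp\bigl(C_\theta m-c\sqrt{\beta U}\,t\bigr),\qquad t\ge1,
\]
holds for the cubic sampler and every state $\sigma$. It also holds for the linear sampler started in the vacuum. In both cases accuracy $\delta$ is reached in time $O(m+\log(1/\delta))$.
\end{cor}
\begin{proof}
If $\sigma'=\rho^{1/4}\psi\rho^{1/4}$ is a state, then $\psi-\Psi\perp\Psi$. H\"older's inequality and Theorem~\ref{thm:gap} give
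\[
 \|T_t(\sigma')-\rho\|_1\le\|e^{-tK}(\psi-\Psi)\|\le e^{-c\theta t}\|\psi\| .
\]
For the cubic sampler take $\sigma'=T_1(\sigma)$ and use Theorem~\ref{thm:regularization}. The vacuum is an eigenvector of $H$ with eigenvalue zero, so for it $\|\psi\|^2=\tr e^{-H}\le e^{C_\theta m}$.
\end{proof}

By Example~\ref{ex:decoupled}, some restriction on the input is necessary for the linear sampler.

\subsection{Gibbs state preparation and the free energy}

Let $V=\{1,\dots,L\}^D$ with uniform real hopping, and fix $\beta,U,\mu$, the hopping amplitude and $\eta\in(0,1/2]$. We use two results from \cite[Sec.~5]{BRS2}, stated under the coherent-access assumptions made there. Write $\gamma$ for the gap of the linear sampler.
\begin{itemize}
\item The state $\rho$ can be prepared to trace distance $\delta$ with total Hamiltonian simulation time $\widetilde O((1+\gamma^{-1})\operatorname{poly}(m,\log(1/\delta)))$, on $O(m\log(2+m+\log((1+\gamma^{-1})/\delta)))$ system qubits.
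\item The free energy can be estimated to additive error $\delta$, with failure probability at most $\delta'$, in simulation time $\widetilde O((1+\gamma_{\min}^{-1})\delta^{-2}\log(2/\delta')\operatorname{poly}(m,\log(1/\delta)))$. Here $\gamma_{\min}$ is the infimum of the gaps for $H_0+sH_1$, $0\le s\le1$.
\end{itemize}

\begin{cor}[Polynomial cost]\label{cor:algorithm}
In this setting and under Assumption~\ref{assum}, the Bose--Hubbard Gibbs state can be prepared to trace distance $\delta$ in Hamiltonian simulation time $\operatorname{poly}(m,\log(1/\delta))$, on $O(m\log(2+m+\log(1/\delta)))$ system qubits. The free energy can be estimated to additive error $\delta$, with probability at least $2/3$, in simulation time $\delta^{-2}\operatorname{poly}(m,\log(1/\delta))$.
\end{cor}
\begin{proof}
Take $\eta=1/5$. Assumption~\ref{assum} holds along the path $H_0+sH_1$ with the same constants. Theorem~\ref{thm:gap} gives $\gamma\geq\gamma_{\min}\ge c\sqrt{\beta U}$.
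\end{proof}

\section{Conclusion}\label{sec:conclusion}

At high temperature or weak hopping, the Bose--Hubbard Gibbs sampler has a gap independent of the number of modes. This answers the question of \cite{BRS2} and makes the algorithms proposed there efficient. With cubic jumps, the regularization mechanism of \cite{CGM} applies to the R\'enyi divergence per site and yields a mixing time that is uniform over all inputs.

Three questions remain. Our mixing time is linear in $m$, whereas logarithmic bounds are known for spins \cite{RFA2,BMT}. We use polynomial growth of the graph, and do not treat general graphs of bounded degree. Finally, the filters with $1/5<\eta\le1/2$ allowed in \cite{BRS2} are not covered, although the algorithms do not need them.

\appendix
\addtocontents{toc}{\protect\setcounter{tocdepth}{1}}

\section{Generation}\label{app:generation}

\begin{proof}[Proof of Proposition~\ref{prop:generation}]
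The function $g(\nu)=e^{\nu/4}\varphi(\nu)$ is even, and $\rho^{-s}A_\nu\rho^s=e^{s\nu}A_\nu$. Hence $L_A\Psi=\Psi(L_{A^\dagger})^\dagger$ on $\cH_f$, and
\[
 K\psi=\sum_A\Bigl(\bigl\{(2\cosh(\ad/4))^{-1}(L_A^\dagger L_A),\psi\bigr\}-\sum_{\nu,\nu'}g(\nu)g(\nu')A_\nu\psi(A_{\nu'})^\dagger\Bigr).
\]
Since $\cA$ is closed under adjoints,
\[
 \sum_A\partial_A^*\partial_A\psi=\sum_A\Bigl(\{L_A^\dagger L_A,\psi\}-\sum_{\nu,\nu'}2\cosh\tfrac{\nu-\nu'}4\,g(\nu)g(\nu')A_\nu\psi(A_{\nu'})^\dagger\Bigr).
\]
The identity $\int e^{it\nu}\,dt/\cosh(2\pi t)=(2\cosh(\nu/4))^{-1}$ gives \eqref{eq:form}.

As $|\varphi|\le1$, the norm of $L_A$ on $\{\cN=k\}$ is at most the Hilbert--Schmidt norm of $A$ on that sector, which grows polynomially in $k$. So $\partial_A$ is continuous on $\cT_\infty$, and $\cT_\infty$ lies in the form domain. It follows that $\cE(\Psi)=0$ and $K\Psi=0$.

Compress $K$ and $\cL$ to the operators supported on $\{\cN\le R\}$. The compressions are intertwined as in \eqref{eq:intertwine}. The compression of $\cL$ generates completely positive, trace-nonincreasing maps, because $G+G^\dagger=-\sum_AL_A^\dagger L_A$. The semigroups of the compressions of $K$ converge strongly to $e^{-tK}$, by monotone convergence of forms \cite{Simon}. Thus \eqref{eq:intertwine} defines trace-norm contractions on a dense subspace. They extend to a strongly continuous, completely positive semigroup. It preserves the trace, since $\tr[\rho^{1/4}\psi\rho^{1/4}]=\langle\Psi,\psi\rangle$ and $K\Psi=0$.
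\end{proof}

\section{The single-mode estimate}\label{app:single}

\begin{proof}[Proof of Lemma~\ref{lem:single}]
For $n\ge1$ put
\[
 \omega_n=h(n)-h(n-1)=\theta^2(n-1)-\mu,\qquad p_n=\sqrt n\,\varphi(-\omega_n),\qquad r_n=e^{-\omega_n/2}.
\]
Then $L_a^0\ket n=p_n\ket{n-1}$ and $(L^0_{a^\dagger})^\dagger\ket n=p_nr_n\ket{n-1}$. Since $\omega_n\ge-\Lambda^2$, the ratio of $p_n^2$ to $n(1+\theta^2n)^{-2\eta}$ lies in $[c,C]$. In particular $\theta p_n^2\ge c\,w(n)$.

We claim that $p_n$ is nondecreasing for $n\ge C$. The exponential factor in $\varphi(-\omega)$ increases with $\omega$. For the remaining factor, with $b=|\theta^2+\mu|\le2\Lambda\theta$,
\[
 n\frac d{dn}\log\frac{n}{(1+\omega_n^2)^{\eta}}\ge1-\frac25\Bigl(1+\frac{b|\omega_n|}{1+\omega_n^2}\Bigr).
\]
This is nonnegative if $b\le3$. If $b>3$, then $\theta\ge c$, and it is nonnegative for $n\ge C$ because then $\omega_n\ge b$. The claim follows. The boundedly many earlier $p_n$ are at most $C$, and all $p_n$ are at least $c$. Hence
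\begin{equation}\label{eq:product}
 \prod_{l=i+1}^k\frac{p_l}{p_{l+j-1}}\le C,\qquad0\le i\le k,\quad j\ge1 .
\end{equation}

The map $\partial_a^0$ sends different diagonals of $\psi$ to different diagonals. Fix $j\ge0$ and put $y_k=\bra{k+j}\psi\ket k$. The image of this diagonal has the entries
\[
 z_k=p_{k+j}y_k-p_kr_ky_{k-1},
\]
where terms containing $p_0$ are zero. Let $k_0=\lceil1/\theta\rceil$. Note that $w(k)\ge c$ for $k\ge k_0$.

\emph{The case $j\ge1$.} Solving the recursion and using \eqref{eq:thermal} and \eqref{eq:product}, we find
\[
 p_{k+j}|y_k|\le C\sum_{i\le k}e^{-\theta(k-i)}|z_i| .
\]
Young's inequality gives $\sum_kp_{k+j}^2|y_k|^2\le C\theta^{-2}\|z\|^2$. For $k\le k_0$ we have $p_{k+j}^2\ge c(k+1)$, so the Cauchy--Schwarz inequality gives $|y_k|\le C\|z\|$. Therefore
\begin{equation}\label{eq:hardy}
 \sum_k\bigl(1+w(k+j)+w(k)\bigr)|y_k|^2\le C\theta^{-1}\|z\|^2 .
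\end{equation}

\emph{The case $j=0$.} Subtract a multiple $\alpha\Omega$ from $\psi$ so that $y_{k_0}=0$. This leaves $z$ unchanged. For $k_0<i\le k$ we have $p_k/p_i\le C(1+\theta(k-i))$. Solving forwards gives
\[
 p_k|y_k|\le C\sum_{k_0<i\le k}e^{-\theta(k-i)/2}|z_i|,\qquad k>k_0,
\]
and Young's inequality applies as before. Solving backwards gives $|y_k|\le C\sum_{k<i\le k_0}|z_i|/\sqrt i$ for $k<k_0$. Hence
\[
 \sum_{k<k_0}|y_k|^2\le C\|z\|^2\sum_{k<k_0}\ \sum_{k<i\le k_0}\frac1i=Ck_0\|z\|^2,
\]
and \eqref{eq:hardy} holds again.

The diagonals with $j<0$ follow from $(\partial_a^0\psi^\dagger)^\dagger=-\partial^0_{a^\dagger}\psi$. Summing over $j$ proves the asserted bound for $\|S(\psi-\alpha\Omega)\|^2$. Finally, $Q\psi=Q(\psi-\alpha\Omega)$ and $\|SQS^{-1}\|\le1+\|S\Omega\|\le C$.
\end{proof}

\section{Estimates on the filtered jumps}\label{app:jumps}

We prove Proposition~\ref{prop:jumps}. Choose $\eps_0$ so small that $v\le1/(64(d_*+1))$ in Lemma~\ref{lem:moments}. Fix $x$, and write $\|F\|_{(k)}=\|F(\1+M_x)^{-k/2}\|$ for $k=0,1,2$. A \emph{weighted shift} maps each $\ket n$ to a multiple of $\ket{n+j}$, with $j$ fixed. Its norm is the supremum of the absolute values of its coefficients.

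\subsection{A resolvent formula}

The filter $\varphi$ is holomorphic near the region $\{|\operatorname{Im}\zeta|\le(1+|\operatorname{Re}\zeta|)/2\}$ and bounded on it. Indeed, the numbers $\sqrt{1+\zeta^2}\pm\zeta$ have product one and a sum with positive real part, so both have positive real part. Let $\Gamma$ be the oriented boundary of the region. For $\zeta\in\Gamma$ and real $\nu$,
\begin{equation}\label{eq:contour}
 |\operatorname{Im}\zeta|\ge\max\{1/2,c|\zeta|\},\qquad|\zeta-\nu|\ge c(|\zeta|+|\nu|).
\end{equation}
Put $\cR_\zeta=(\zeta-\ad)^{-1}$ and $\cR_\zeta^0=(\zeta-\ad_0)^{-1}$. Between two particle-number sectors these are finite matrices, and
\begin{equation}\label{eq:resolvent}
 \cR_\zeta F=\cR_\zeta^0F+\cR_\zeta[H_1,\cR_\zeta^0F].
\end{equation}
Their difference is $O(|\zeta|^{-2})$ there, so Cauchy's formula gives
\begin{equation}\label{eq:cauchy}
 \Delta_A=\frac1{2\pi i}\int_\Gamma\varphi(\zeta)\,\cR_\zeta\Phi_\zeta\,d\zeta,\qquad\Phi_\zeta=[H_1,\cR_\zeta^0A].
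\end{equation}
For $\pm\operatorname{Im}\zeta>0$ we have
\begin{equation}\label{eq:laplace}
 \cR_\zeta F=-i\int_0^{\pm\infty}e^{i\zeta t}e^{-itH}Fe^{itH}\,dt,\qquad
 \|\cR_\zeta F\|_{(k)}\le\frac C{|\zeta|}\|F\|_{(k)} .
\end{equation}
The bound holds because $\|e^{-itH}Fe^{itH}\|_{(k)}\le e^{v|t|}\|F\|_{(k)}$ by Lemma~\ref{lem:moments}.

Suppose that $A$ changes $N_x$ by $j\in\{\pm1,\pm3\}$. Then $\cR_\zeta^0A=A\,b(N_x)$, where $b(n)=(\zeta-h(n+j)+h(n))^{-1}$. Here $h(n+j)-h(n)$ equals $j\theta^2n$ plus a bounded constant. Regard $n$ as a real variable and put $\kappa(n)=\theta^2/(1+\theta^2|n|)$. Then, for $l\le2$,
\begin{equation}\label{eq:symbol}
 |b^{(l)}(n)|\le\frac{C\kappa(n)^l}{|\zeta|+\theta^2|n|},\qquad
 \kappa(n)(1+|n|)\le C,\qquad\kappa(n)(1+|n|)^{1/2}\le C\theta .
\end{equation}
For a monomial $\mathfrak m$ and a function $g$ of the occupation numbers,
\begin{equation}\label{eq:leibniz}
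 [a_z^\#,\mathfrak m\,g(N)]=[a_z^\#,\mathfrak m]\,g(N)+\mathfrak m\,a_z^\#\bigl(g(N)-g(N\pm e_z)\bigr),
\end{equation}
with the plus sign for $a_z^\dagger$. We estimate such differences by derivatives. All majorants used below change by a bounded factor under unit shifts.

\subsection{Relative bounds}

\begin{proof}[Proof of Proposition~\ref{prop:jumps}(ii)]
By \eqref{eq:symbol} and \eqref{eq:leibniz}, $\Phi_\zeta$ is a sum of at most $C$ weighted shifts. Each has coefficients bounded by
\[
 \frac{CJ(1+n_y)^{1/2}(1+n_x)}{|\zeta|+\theta^2n_x}\le C\eps|\zeta|^{-1/2}(1+n_y)^{1/2}(1+n_x)^{1/2}
\]
for some neighbour $y$ of $x$. Thus $\|\Phi_\zeta\|_{(2)}\le C\eps|\zeta|^{-1/2}$. Now use \eqref{eq:cauchy} and \eqref{eq:laplace}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:jumps}(i)]
For $A=a_x^\#$, the operator $\Phi_\zeta$ is a sum of at most $C$ terms $F=J'a_y^\#\mathfrak m\,\tilde b(N_x)$. Here $|J'|\le J$, $y$ is a neighbour of $x$, and $\mathfrak m$ is a monomial at $x$ of degree $2d$ with $d\in\{0,1\}$. Moreover,
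\[
 |\tilde b^{(l)}(n)|\le\frac{C\kappa(n)^{d+l}}{|\zeta|+\theta^2|n|},\qquad l=0,1 .
\]
The coefficients of $F$ are therefore at most
\begin{equation}\label{eq:coefficient}
 \frac{CJ(1+n_y)^{1/2}}{|\zeta|+\theta^2n_x}.
\end{equation}
Hence $\|\Phi_\zeta\|_{(1)}\le CJ/|\zeta|$ and $\|\Delta_A\|_{(1)}\le CJ$. This proves (i) on the spectral subspace $\{\theta^2M_x\le1\}$, where $w(M_x)\geq c\theta M_x$.

For larger occupations we use \eqref{eq:resolvent} once more. Fix $\lambda\ge1$ and a smooth function $\vartheta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\vartheta_x=\vartheta(\theta^2N_x/\lambda)$ and $\vartheta_y=\vartheta(\theta^2N_y/(10\lambda))$. Split $F$ into
\[
 F_1=F(\1-\vartheta_x),\qquad F_2=F\vartheta_x\vartheta_y,\qquad F_3=F\vartheta_x(\1-\vartheta_y).
\]
By \eqref{eq:coefficient}, $\|F_1\|_{(1)}\le CJ(\lambda|\zeta|)^{-1/2}$ and $\|F_2\|\le C\eps\lambda^{1/2}/|\zeta|$.

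The shift $F_3$ changes $H_0$ by $\nu=\pm\theta^2n_y+j\theta^2n_x+O(1)$ with $|j|\le2$. On the support of its cutoffs, $\theta^2n_x\le2\lambda$ and $\theta^2n_y\ge10\lambda$. So \eqref{eq:contour} gives $|\zeta-\nu|\ge c(|\zeta|+\lambda+\theta^2n_y)$ there. It follows that $F'=\cR_\zeta^0F_3$ has the form $J'a_y^\#\mathfrak m\,g(N_x,N_y)$, where for real $n_x,n_y\ge-1$,
\[
 |g|+\frac{|\partial_{n_x}g|}{\kappa(n_x)}+(1+|n_y|)|\partial_{n_y}g|
 \le\frac{C\kappa(n_x)^d}{|\zeta|\,(|\zeta|+\lambda+\theta^2|n_y|)} .
\]
We also have $(1+n_y)^{1/2}/(|\zeta|+\lambda+\theta^2n_y)\le C\theta^{-1}(|\zeta|+\lambda)^{-1/2}$ for $n_y\geq0$. With \eqref{eq:symbol} and \eqref{eq:leibniz}, this yields
\[
 \|F'\|\le\frac{C\eps}{|\zeta|^{3/2}},\qquad
 \|[a_x^\#,F']\|\le\frac{CJ}{|\zeta|\lambda^{1/2}},\qquad
 \|[a_y^\#,F']\|\le\frac{CJ}{|\zeta|\lambda}.
\]
In the second bound, each nonzero term of \eqref{eq:leibniz} contains the factor $\kappa(n_x)(1+n_x)^{1/2}\le C\theta$. The commutators are weighted shifts, and only edges inside $B(x,2)$ contribute to $[H_1,F']$. The product rule thus gives $\|[H_1,F']\|_{(1)}\le CJ^2/(|\zeta|\lambda^{1/2})$.

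Insert $\cR_\zeta F_3=F'+\cR_\zeta[H_1,F']$ into \eqref{eq:cauchy}. All integrands are $O(|\zeta|^{-3/2})$, and we obtain
\[
 \Delta_A=\Delta'+\Delta'',\qquad\|\Delta'\|\le C\eps\lambda^{1/2},\qquad\|\Delta''\|_{(1)}\le CJ\lambda^{-1/2}.
\]
On $\{2^k<\theta^2M_x\le2^{k+1}\}$, $k\ge0$, choose $\lambda=2^{k/2}$. The restriction of $\Delta_A$ to this subspace has norm at most $C\eps2^{k/4}$. On the same subspace, $(\theta w(M_x))^{1/2}\ge c\,2^{3k/10}$. Since $\sum_k2^{-k/20}<\infty$, summation over $k$ proves (i).
\end{proof}

\subsection{Locality at bounded occupation}

We use the Lieb--Robinson bound of \cite{NRSS} in the following form. Let $H'$ consist of arbitrary self-adjoint on-site terms and of edge terms of norm at most $b$. If $O$ and $O'$ are bounded and supported in $X$ and $X'$, then
\begin{equation}\label{eq:LR}
 \|[e^{-itH'}Oe^{itH'},O']\|\le C|X|\,\|O\|\,\|O'\|\,e^{Cb|t|-\dist(X,X')} .
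\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:jumps}(iii)]
Put $R=s^{3/4}$, $t_s=4(d_*+1)\log s$ and $\pi_y=\1_{\{\theta N_y\le R\}}$. Define $\widetilde H$ by replacing each hopping term $H_{yz}$ with $y,z\in B(x,s+1)$ by $\pi_y\pi_zH_{yz}\pi_y\pi_z$. The new terms have norm at most $CR$. Let $H'$ be the sum of the terms of $\widetilde H$ supported in $B(x,s)$. These Hamiltonians conserve $\cN$, so Duhamel's formula holds on $\cH_f$.

Put $\widetilde\Phi_\zeta=\Phi_\zeta\prod_{y\in B(x,1)}\pi_y$ and $\mathsf z=\eps\sqrt{\theta R}/|\zeta|$. By \eqref{eq:coefficient}, $\widetilde\Phi_\zeta$ is a sum of at most $C$ weighted shifts of norm at most $C\mathsf z$. Define $\Delta_{A,s}$ by \eqref{eq:cauchy} and \eqref{eq:laplace}, with $\Phi_\zeta$ replaced by $\widetilde\Phi_\zeta$, with $H$ replaced by $H'$ in the time integral, and with this integral stopped at $\pm t_s$. The support and the norm bound are immediate.

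Let $\xi\in\cH_f$ be a unit vector in the range of $\chi_s$. Then $\|e^{-itH}\Phi_\zeta e^{itH}\xi\|\le C\mathsf ze^{v|t|}$. The times $|t|>t_s$ therefore contribute at most $C\eps\sqrt{\theta R}\,e^{-t_s/4}\le C\eps\sqrt\theta\,s^{-d_*}$ to $\Delta_A\xi$. It remains to show that
\begin{equation}\label{eq:goal}
 \|(e^{-itH}\Phi_\zeta e^{itH}-e^{-itH'}\widetilde\Phi_\zeta e^{itH'})\xi\|\le C\mathsf z\,s^{-d_*-1},\qquad|t|\le t_s .
\end{equation}

\emph{Truncation.} For $\xi'\in\cH_f$ put
\[
 \|\xi'\|_*=\max_{y\in B(x,s+1)}\bigl\|\exp(s^{-1/8}\theta M_y/2)\,\xi'\bigr\| .
\]
Our choice of $v$ ensures $e^{2vt_s}\le s^{1/8}$. Each shift in $\widetilde\Phi_\zeta$ changes $M_y$ by at most three. Applying Lemma~\ref{lem:moments} once, respectively twice, gives for $|t|,|t'|\le t_s$
\[
 \|e^{itH}\xi\|_*\le e^{\sqrt s/2},\qquad
 \|e^{-it'H}\widetilde\Phi_\zeta e^{itH}\xi\|_*\le C\mathsf z\,e^{\sqrt s/2}.
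\]
The coefficients of $H_{yz}-\pi_y\pi_zH_{yz}\pi_y\pi_z$ are at most $C(1+\theta\max\{n_y,n_z\})$. They vanish unless $\theta\max\{n_y,n_z\}>R-\theta$. The same reasoning applies to $\Phi_\zeta-\widetilde\Phi_\zeta$, with the maximum over $B(x,1)$. As $N_y\le M_y$,
\[
 \|(H-\widetilde H)\xi'\|+\mathsf z^{-1}\|(\Phi_\zeta-\widetilde\Phi_\zeta)\xi'\|\le Cs^{D+1}e^{-s^{5/8}/2}\|\xi'\|_* .
\]
Now write $e^{-itH}\Phi_\zeta e^{itH}-e^{-it\widetilde H}\widetilde\Phi_\zeta e^{it\widetilde H}$ as
\[
 e^{-itH}(\Phi_\zeta-\widetilde\Phi_\zeta)e^{itH}+(e^{-itH}-e^{-it\widetilde H})\widetilde\Phi_\zeta e^{itH}+e^{-it\widetilde H}\widetilde\Phi_\zeta(e^{itH}-e^{it\widetilde H}).
\]
Use Duhamel's formula in the last two terms, with the evolution by $H$ acting first. On $\xi$, the sum has norm at most $C\mathsf z(1+t_s)s^{D+1}e^{(\sqrt s-s^{5/8})/2}$.

\emph{Restriction to the ball.} Among the terms of $\widetilde H-H'$, only the edges leaving $B(x,s)$ act on that ball. There are at most $Cs^D$ of them, and all are truncated. Duhamel's formula and \eqref{eq:LR} give
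\[
 \|e^{-it\widetilde H}\widetilde\Phi_\zeta e^{it\widetilde H}-e^{-itH'}\widetilde\Phi_\zeta e^{itH'}\|\le C\mathsf z\,t_ss^DR\,e^{CRt_s-s}.
\]
Both errors, divided by $\mathsf z$, decay faster than every power of $s$. This proves \eqref{eq:goal}.
\end{proof}

\section{The purified Gibbs state}\label{app:state}

We prove Proposition~\ref{prop:state}. Write $\Omega_X=\bigotimes_{x\in X}\Omega_x$ and $u_X=\sum_{x\in X}u_x$.

\subsection{Construction of the constraints}

For $\phi\in\bigotimes_{x\in X}Q_x\mathfrak h_x$ let $\hat\phi=\ket\phi\bra{\Omega_X}\otimes\1$. The product of two such operators vanishes if their sets meet. Otherwise it is the operator associated with the tensor product. Hence the sums $W=\sum_{X\subset Y}\hat\phi_X$ with
\[
 |W|\coloneqq\sum_{X\subset Y}\|e^{u_X}\phi_X\|<\infty
\]
form a commutative unital Banach algebra $\mathfrak A_Y$, and $\|W\|\le|W|$. Let $\phi\in\bigotimes_{x\in Y}\mathfrak h_x$ lie in the domain of $e^{u_Y}$. Expanding $\prod_{x\in Y}(P_x+Q_x)$ and using $\|e^{u_x}Q_xe^{-u_x}\|\le C$, we can write
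\begin{equation}\label{eq:vector}
 \phi=W\Omega_Y,\qquad W\in\mathfrak A_Y,\qquad|W|\le C^{|Y|}\|e^{u_Y}\phi\| .
\end{equation}

\begin{lem}[Exponential form]\label{lem:cluster}
The vector $\Psi$ is proportional to $e^{\mathsf V}\Omega_V$. Here $\mathsf V=\sum_Y\mathsf V_Y$, the sum runs over connected sets, $\mathsf V_Y\in\mathfrak A_Y$, and $\sum_{Y\ni x}e^{3|Y|}|\mathsf V_Y|\le C\eps$ for every $x$.
\end{lem}
\begin{proof}
Let $\gamma$ be a nonempty connected set of edges with vertex set $Y$. Denote the hopping terms by $H_e$. For $\tau\in\mathbb C^\gamma$ put
\[
 f(\tau)=(\tr e^{-h(N)})^{-|Y|/2}\exp\Bigl(-\frac12\sum_{x\in Y}h(N_x)-\frac12\sum_{e\in\gamma}\tau_eH_e\Bigr).
\]
This operator commutes with $\cN_Y=\sum_{x\in Y}N_x$, so $e^{u_Y}f(\tau)=e^{2\theta\cN_Y}f(\tau)$. If all $|\tau_e|\le1/\eps$, the Hermitian part of $\sum_e\tau_eH_e$ is at least $-C\theta\cN_Y$. Apply the matrix inequality $\tr[e^{B^\dagger}e^B]\le\tr e^{B+B^\dagger}$ \cite[Sec.~IX.3]{Bhatia} in each sector. With \eqref{eq:thermal} it gives $\|e^{u_Y}f(\tau)\|\le C^{|Y|}$. This bounded function has holomorphic matrix entries and is therefore holomorphic. Since $|Y|\le2|\gamma|$, Cauchy's estimate shows that
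\[
 \phi_\gamma\coloneqq\sum_{\gamma'\subset\gamma}(-1)^{|\gamma\setminus\gamma'|}f(1_{\gamma'})=\int_{[0,1]^\gamma}\Bigl(\prod_{e\in\gamma}\partial_{\tau_e}\Bigr)f(\tau)\,d\tau
\]
satisfies $\|e^{u_Y}\phi_\gamma\|\le(C\eps)^{|\gamma|}$. By \eqref{eq:vector}, $\phi_\gamma=W_\gamma\Omega_Y$ with $|W_\gamma|\le(C\eps)^{|\gamma|}$.

Inclusion--exclusion over $E$ and factorization over connected components show that $\Psi$ is proportional to $\Xi\,\Omega_V$. Here $\Xi$ is the sum of $\prod_iW_{\gamma_i}$ over all families of vertex-disjoint $\gamma_i$, including the empty family. This is a polymer partition function in commuting variables. Its formal logarithm is the Mayer series
\[
 \sum_{k\ge1}\ \sum_{\gamma_1,\dots,\gamma_k}\mathsf u(\gamma_1,\dots,\gamma_k)\,W_{\gamma_1}\cdots W_{\gamma_k},
\]
whose coefficients vanish unless $\bigcup_i\gamma_i$ is connected. We use the standard convergence theorem \cite{KP}, \cite[Ch.~5]{FV}. It provides $\eps_1>0$, depending only on the maximal degree, such that the sum of $|\mathsf u(\gamma_1,\dots,\gamma_k)|\prod_i\eps_1^{|\gamma_i|}$ over all tuples covering a given vertex is at most one.

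For small $\eps_0$ we have $e^{6|\gamma|}|W_\gamma|\le C\eps\,\eps_1^{|\gamma|}$ with $C\eps\le1$. The series thus converges absolutely in $\mathfrak A_V$, and its exponential is $\Xi$. Let $\mathsf V_Y$ collect the tuples whose union has vertex set $Y$.
\end{proof}

For $x\in Y$ put $W_{x,Y}=Q_x\mathsf V_YP_x$. This keeps exactly the terms $\hat\phi_X$ with $x\in X$. Hence $W_{x,Y}\in\mathfrak A_Y$ and $\|e^{u_x}W_{x,Y}\|\le|\mathsf V_Y|$, which proves \eqref{eq:W}. Moreover, $[\mathsf V,Q_x]=-W_x$ commutes with $\mathsf V$, so
\[
 \tQ_x=Q_x-W_x=e^{\mathsf V}Q_xe^{-\mathsf V}.
\]
These are commuting idempotents with joint kernel $\mathbb C\Psi$.

The operator $S_y$ commutes with $\hat\phi_X$ if $y\notin X$. If $y\in X$, both $S_y\hat\phi_X$ and $S_y\hat\phi_X^\dagger$ have norm at most $C\|e^{u_X}\phi_X\|$. So $\tQ_x$ and $\tQ_x^\dagger$ preserve the domain of $S_y$, and
\begin{equation}\label{eq:weights}
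 \|[S_y,\tQ_x]\|+\|[S_y,\tQ_x^\dagger]\|\le C,\qquad\|e^{u_y}(\1-\tQ_y)\|=\|e^{u_y}(P_y+W_y)\|\le C .
\end{equation}

\subsection{Properties of the constraints}

\begin{proof}[Proof of Proposition~\ref{prop:state}(i)]
Let $K_X=\sum_{x\in X}\tQ_x^\dagger\tQ_x$. Because the $\tQ_x$ commute,
\[
 \|K_X\psi\|^2=\sum_x\|\tQ_x^\dagger\tQ_x\psi\|^2+\sum_{x\ne y}\Bigl(\|\tQ_x\tQ_y\psi\|^2+\langle\tQ_x\psi,[\tQ_x,\tQ_y^\dagger]\tQ_y\psi\rangle\Bigr).
\]
Idempotence gives $\|\tQ_x\psi\|^2=\langle\tQ_x^\dagger\tQ_x\psi,\tQ_x\psi\rangle$, so $\|\tQ_x^\dagger\tQ_x\psi\|\ge\|\tQ_x\psi\|$. Only terms with overlapping supports contribute to the commutators. By Lemma~\ref{lem:cluster},
\[
 \sum_{y\ne x}\|[\tQ_x,\tQ_y^\dagger]\|\le4\sum_{Y\ni x}|Y||\mathsf V_Y|+2\sum_{Y\ni x}\ \sum_{Y'\cap Y\ne\emptyset}|Y'||\mathsf V_Y||\mathsf V_{Y'}|\le C\eps .
\]
The Schur test yields $K_X^2\ge(1-C\eps)K_X\ge K_X/2$. Hence $K_X\ge(\1-\Pi_X)/2$.
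\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:state}(ii)]
For $y\in X$ we have $\psi=(P_y+W_y)\psi$, so the moment bound follows from \eqref{eq:weights}.

For the second claim we may assume $X\ne V$. Let $b(Z)$ be the supremum of $|\langle\psi,O\psi\rangle-\langle\Psi,O\Psi\rangle|$ over contractions supported in $Z$. Then $b(\emptyset)=0$ and $b\le2$. Let $b_*$ be the maximum of $b(Z)2^{-|Z|}e^{\dist(Z,V\setminus X)}$ over nonempty $Z$, and let $Z$ attain it. If $Z\not\subset X$, then $b_*\le1$.

Otherwise choose $y\in Z$. Write $O=O_1+O_2$, where $O_1=\bra{\Omega_y}O\ket{\Omega_y}\otimes\1_y$ is a contraction supported in $Z\setminus\{y\}$. Then $\|O_2\|\le2$ and $P_yO_2P_y=0$. Both $\psi$ and $\Psi$ are fixed by $P_y+W_y$. In both vectors, $O_2$ therefore has the same expectation as
\[
 W_y^\dagger O_2P_y+P_yO_2W_y+W_y^\dagger O_2W_y .
\]
It follows that
\[
 b(Z)\le b(Z\setminus\{y\})+4\sum_{Y\ni y}|\mathsf V_Y|\,b(Z\cup Y)+2\sum_{Y,Y'\ni y}|\mathsf V_Y||\mathsf V_{Y'}|\,b(Z\cup Y\cup Y').
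\]
Removing $y$ multiplies $2^{|Z|}e^{-\dist(Z,V\setminus X)}$ by at most $1/2$. Adding a connected set $Y\ni y$ multiplies it by at most $(2e)^{|Y|}$. Thus $b_*\le(1/2+C\eps)b_*$, which forces $b_*=0$. In either case $b_*\le1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:state}(iii)]
We may assume $X\neq\emptyset$. The nonzero spectrum of $K_X$ lies in $[1/2,C|X|]$. Integrating around this interval at distance $1/4$ gives
\[
 \1-\Pi_X=\Theta K_X,\qquad\Theta=\frac1{2\pi i}\oint\zeta^{-1}(\zeta-K_X)^{-1}d\zeta,\qquad\|\Theta\|\le2 .
\]
By \eqref{eq:weights}, $K_X$ preserves the domain of $S_y$ and $\|[S_y,K_X]\|\le C|X|$. Its resolvents then preserve this domain too, with
\[
 [S_y,(\zeta-K_X)^{-1}]=(\zeta-K_X)^{-1}[S_y,K_X](\zeta-K_X)^{-1}.
\]
Hence $\|[S_y,\Theta]\|\le C|X|^2$. Using \eqref{eq:weights} again,
\[
 \|S_y(\1-\Pi_X)\psi\|\le C|X|^2\|S_yK_X\psi\|\le C|X|^2\sum_{z\in X}\|S_y\tQ_z\psi\| .
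\]
Finally, $\tQ_z=\tQ_z\tQ_y+(\1-\tQ_y)\tQ_z$. By \eqref{eq:weights}, this gives $\|S_y\tQ_z\psi\|\le C\|S_y\tQ_y\psi\|+C\|S_z\tQ_z\psi\|$.
\end{proof}

\end{document}
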